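\documentclass{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Classification of solutions with moving singularities]
{Classification of solutions with moving singularities for the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K67; Secondary 35A21, 35A02, 35R06, 35B40}

\begin{abstract}
We classify the solutions of $u_t=\Delta u^m$, $0<m<1$, which blow up on an
arbitrary closed subset of space-time. Each of them is generated by a Borel
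measure, in general not locally finite, and every Borel measure satisfying a
capacitary condition generates exactly one generalized solution. We also
determine when a snaking singularity must have the cylindrically symmetric
profile, and what happens after its head has stopped.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with solutions of the fast diffusion equation
\begin{equation}\label{eq:fde}
 u_t=\Delta u^m
\end{equation}
in $Q:=\R^n\times(0,\infty)$, $0<m<1$, $n\ge2$, that are infinite on a
time-dependent set. By a \emph{singular solution} we mean a continuous function
$u:\overline Q\to(0,\infty]$ which solves \eqref{eq:fde} classically outside its
\emph{singular set} $\{u=\infty\}$. This set may move, grow or shrink, and it
need not be regular. No bound is imposed near it or at infinity. Such solutions
are far from being determined by their initial values. For instance, Fila, King,
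Takahashi and Yanagida \cite{FKTY} found snaking singularities, which travel
along a prescribed curve and leave a non-integrable trail. Our goal is to
describe all singular solutions. We state the results first and compare them
with earlier work afterwards.

Set
\[
 p:=\frac1{1-m},\qquad q:=\frac1m,\qquad m_c:=\frac{n-2}{n},\qquad
 m_*:=\frac{(n-3)_+}{n-1}.
\]
Let $\cS$ be the set of measurable functions $u:Q\to[0,\infty]$ such that, for
every $k>0$, the truncation $u_k:=\min\{u,k\}$ satisfies
$\partial_tu_k\ge\Delta u_k^m$ in $\mathcal D'(Q)$. We identify functions that
agree a.e.\ and extend them by zero to $t<0$. The class $\cS$ contains all
singular solutions and all supercaloric functions in the sense of \cite{MS}, and
it is closed under a.e.\ convergence.

We write $\capa$ for the Bessel capacity $C_{2,p}$ associated with
$W^{2,p}(\R^n)$, and ``q.e.''\ for ``outside a set of zero capacity''. Elements
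of $W^{2,p}$ are always represented by quasi-continuous Borel functions. A
measure $\mu$ is called \emph{diffuse} if it satisfies the following condition.

\begin{condition}\label{con:diffuse}
$\mu$ is a Borel measure on $\overline Q$ with values in $[0,\infty]$, and
$\mu(N\times[0,\infty))=0$ for every Borel set $N\subset\R^n$ with $\capa(N)=0$.
\end{condition}

No finiteness is required. If $m>m_c$, then points have positive capacity and
every Borel measure is diffuse. The largest diffuse measure carried by a Borel
set $A\subset\overline Q$ is denoted by $\infty_A$. Thus $\infty_A(A')=0$ if the
projection of $A\cap A'$ to $\R^n$ has zero capacity, and $\infty_A(A')=\infty$
otherwise.

Our test functions are the elements of
\[
 \cZ:=\{\zeta\in L^1\cap L^\infty(\R^n);\ \zeta\ge0,\
 \Delta\zeta=G_\zeta\,\zeta^m\mbox{ for some }G_\zeta\in L^p(\R^n)\}
 \subset W^{2,p}(\R^n).
\]
We take $G_\zeta=0$ where $\zeta=0$, and we use the convention $0\cdot\infty=0$.
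For measurable $u\ge0$ and $\tau>0$, set
\[
 I_u(\zeta,\tau):=\int_0^\tau\!\!\int u\zeta\,dx\,dt,\qquad
 L_u(\zeta,\tau):=\int_0^\tau\!\!\int\big(u\zeta-(\tau-t)u^m\Delta\zeta\big)\,dx\,dt.
\]
If $I_u(\zeta,\tau)<\infty$, the second integral converges by H\"older's
inequality. Otherwise we put $L_u(\zeta,\tau):=\infty$. A diffuse measure $\mu$
is a \emph{source} of $u$ if
\begin{equation}\label{eq:source}
 L_u(\zeta,\tau)=\int_{\overline Q}\zeta(x)(\tau-t)_+\,d\mu
 \qquad\mbox{for all }\zeta\in\cZ,\ \tau>0.
\end{equation}
This is the equation $u_t-\Delta u^m=\mu$, written so that both sides may be
infinite. The initial datum is the part of $\mu$ on $\{t=0\}$.

The \emph{arrival time} of a diffuse measure $\mu$ is the q.e.\ smallest Borel
function $t_\mu:\R^n\to[0,\infty]$ such that, for all $\zeta\in\cZ$ and $\tau>0$,
\begin{equation}\label{eq:arrival}
 \int_{\{t<\tau\}}\zeta\,d\mu<\infty\quad\Longrightarrow\quad
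 t_\mu\ge\tau\mbox{ q.e.\ on }\{\zeta>0\}.
\end{equation}
It is constructed in Section~\ref{sec:arrival}. For $\mu=u\,dx\,dt$ we denote it
by $t_u$. One may think of $t_u(x)$ as the time at which a non-integrable
singularity reaches $x$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $n\ge2$ and $0<m<1$.
\begin{itemize}
\item[{\rm(i)}] Every diffuse measure $\mu$ is a source of exactly one
$u_\mu\in\cS$. If $\mu\le\mu'$, then $u_\mu\le u_{\mu'}$.
\item[{\rm(ii)}] Every $u\in\cS$ has a source. Any source $\mu$ of $u$ satisfies
$t_\mu=t_u$ q.e., and it equals the distribution $u_t-\Delta u^m$ in each open
subset of $\R^{n+1}$ where $u$ is locally integrable.
\item[{\rm(iii)}] $u_\mu=u_{\mu'}$ if and only if $t_\mu=t_{\mu'}$ q.e.\ and
$\mu=\mu'$ on $\{t<t_\mu(x)\}$.
\item[{\rm(iv)}] Every $u\in\cS$ is the limit of a nondecreasing sequence
$u_{\mu_i}$, where the measures $\mu_i$ are finite.
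\end{itemize}
\end{theorem}

Hence a singular solution is determined by its initial value, its arrival time,
and the mass fed into its singular set before that time. There is no other
non-uniqueness.

Next we prescribe the singular set. Let $t_*:\R^n\to[0,\infty]$ be any lower
semicontinuous function, so that $E:=\{(x,t)\in\overline Q;\ t\ge t_*(x)\}$ is a
general expanding closed set. Let $0\le u_0\in L^\infty_{\rm loc}(\{t_*>0\})$,
and let $U\in\cS$ be the function with source $u_0\,dx\otimes\delta_0+\infty_E$.

\begin{theorem}\label{th:snake}
Let $n\ge2$ and $0<m<1$. Then $U$ is a continuous weak solution of
\eqref{eq:fde} in $Q\setminus E$, and the following hold.
\begin{itemize}
\item[{\rm(i)}] Let $u$ be a singular solution with singular set $E$ and initial
value $u_0$. If
\begin{equation}\label{eq:strong}
 \liminf_{y\to x}|y-x|^{2p}u(y,t)>0\qquad\mbox{whenever }t>t_*(x),
\end{equation}
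then $u=U$. For $m>m_c$, instead of \eqref{eq:strong} it suffices that $u$ is
not integrable near any point of $E$.
\item[{\rm(ii)}] Let $0<t_*(x_0)<\infty$. Assume that $\{t_*<\infty\}$ coincides
near $x_0$ with a $C^2$ submanifold $\Gamma$ of codimension $d$, $1\le d<2p$, and
that $t_*|_\Gamma$ is continuous at $x_0$. Then, for every $t>t_*(x_0)$,
\begin{equation}\label{eq:profile}
 \lim_{x\to x_0,\ x\notin\Gamma}\dist(x,\Gamma)^2\,U(x,t)^{1-m}
 =2m(2p-d)\,(t-t_*(x_0)).
\end{equation}
\item[{\rm(iii)}] If $t_*$ is bounded on $K:=\{t_*<\infty\}$, then
$t^{-p}U(\cdot,t)$ converges as $t\to\infty$, locally uniformly in
$\R^n\setminus K$, to the maximal nonnegative solution of $\Delta V^m=pV$ in
$\R^n\setminus K$.
\end{itemize}
\end{theorem}

For a curve, $d<2p$ means $m>m_*$, and \eqref{eq:profile} is the profile derived
formally in \cite[Section 5]{FKTY}. It is asked there whether this profile is
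necessary, and how the solution behaves for large times if the head stops. Part
(iii) answers the second question. By (i) and (ii), a non-integrable snaking
singularity must have the profile if $m>m_c$. Neither of these two hypotheses can
be dropped.

\begin{theorem}\label{th:counter}
Let $n\ge3$, $m_*<m<1$, $c>0$ and $E:=\{(se_1,t);\ t\ge0,\ s\le ct\}$.
\begin{itemize}
\item[{\rm(i)}] There is a singular solution in $L^1_{\rm loc}(\overline Q)$ with
singular set $E$.
\item[{\rm(ii)}] If $m\le m_c$, there is a singular solution $u$ with singular
set $E$, not integrable near any point of $E$, such that
$\liminf_{y\to x}|y-x|^{2p}u(y,t)=0$ for a.e.\ $t>0$ whenever $x$ lies in a
certain subset of $\R e_1$ of positive length.
\end{itemize}
\end{theorem}

We now recall what was known. Herrero and Pierre \cite{HP} solved the Cauchy
problem for locally integrable data. Radon measures were treated by Dahlberg and
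Kenig \cite{DK} and by Pierre \cite{Pi87}, who identified $C_{2,p}$ as the
relevant capacity. The closest earlier result is due to Chasseigne and V\'azquez
\cite{CV}. For $m>m_c$, they proved that the Cauchy problem with Borel measures
as initial data is well posed in a class of solutions with standing
singularities. They also studied the asymptotic behavior of these solutions and
constructed solutions with expanding singular sets. Their theory does not cover
$m\le m_c$.

For $m>m_c$, Lukkari \cite{Lu} constructed solutions with a finite measure as a
source. Solutions with a moving point singularity were found in \cite{FTY}, their
source was computed in \cite{FMTY}, and their uniqueness under a prescribed
asymptotic expansion was shown in \cite{FM}. For $m<m_c$, uniqueness of solutions
with standing point singularities was proved in \cite{Hui,TY}. Moring and Scheven
\cite{MS} divided the supercaloric functions into two classes when $m>m_c$, and
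left the range $m\le m_c$ open.

Theorem~\ref{th:main} is a counterpart of the classification of positive
solutions of $\Delta w=w^q$ by their fine boundary trace. That program was
proposed by Dynkin and Kuznetsov \cite{DyK}, carried out for $q=2$ by Mselati
\cite{Ms}, and completed by Marcus \cite{Ma}; see also \cite{MV}, and \cite{GV}
for the heat equation with absorption. From these works we take the idea of
locating a singularity by Sobolev test functions rather than by neighborhoods.
Measures such as $\infty_A$ go back to Dal Maso and Mosco \cite{DMM}, and
Theorem~\ref{th:counter}~(ii) adapts an example of Le Gall \cite{LG}.

Uniqueness is proved by duality, as in \cite{Pi82}. Here the coefficient of the
dual equation may be infinite on a dense set, so we look only for approximate
dual solutions. We measure their error by a convex functional which behaves well
under averaging in time. The source of a given solution is obtained from a
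pointwise gradient estimate for the class $\cZ$.

Section~2 deals with test functions and Section~3 with a comparison principle.
Theorem~\ref{th:main} is proved in Section~4, and Theorems~\ref{th:snake} and
\ref{th:counter} in Section~5. Section~6 contains some comments. An integrable
traveling wave is constructed in Appendix~\ref{sec:app}.

\section{Test functions}
Weights with $G_\zeta\in L^p$ were introduced in \cite{HP}. Since
$u^m\Delta\zeta=(u\zeta)^mG_\zeta$, Young's inequality gives
\begin{equation}\label{eq:LI}
 \tfrac12I_u(\zeta,\tau)-C\tau^{p+1}\|G_\zeta\|_p^p\le L_u(\zeta,\tau)
 \le\tfrac32I_u(\zeta,\tau)+C\tau^{p+1}\|G_\zeta\|_p^p .
\end{equation}
By \eqref{eq:LI} if $I_u(\zeta,\tau)=\infty$, and by dominated convergence
otherwise,
\begin{equation}\label{eq:mono}
 u^{(i)}\uparrow u\quad\Longrightarrow\quad
 L_{u^{(i)}}(\zeta,\tau)\to L_u(\zeta,\tau).
\end{equation}

\subsection{Properties of the capacity}
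Let $X:=W^{2,p}\cap L^\infty(\R^n)$, and let $\mathcal M$ be the set of compactly
supported nonnegative measures in $W^{-2,q}(\R^n)$. We use the following facts;
see \cite{AH}, and \cite{BP} for the last assertion.
\begin{itemize}
\item[(C1)] A function in $W^{2,p}$ is q.e.\ the limit of its averages over
balls. A convergent sequence in $W^{2,p}$ has a q.e.\ convergent subsequence.
\item[(C2)] If $O$ is open and $\capa(O)<\infty$, there is $\eta\in X$ with
$0\le\eta\le1$, $\eta=1$ on $O$ and $\|\eta\|_{W^{2,p}}^p\le C\capa(O)$.
\item[(C3)] $\|\nabla\eta\|_{2p}^2\le C\|\eta\|_\infty\|\eta\|_{W^{2,p}}$. Hence
$X$ is an algebra, stable under composition with $C^2$ functions vanishing at
$0$, and $\eta^{2p}\in\cZ$ if $0\le\eta\in X$.
\item[(C4)] Each $\gamma\in\mathcal M$ vanishes on sets of zero capacity and acts
on $W^{2,p}$ by integration. Every Borel set of positive capacity carries a
nonzero $\gamma\in\mathcal M$. Every finite measure vanishing on sets of zero
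capacity is a countable sum of elements of $\mathcal M$.
\end{itemize}

\subsection{A gradient estimate}
The next lemma is in the spirit of the pointwise inequalities in \cite{MSh}. The
exponent $1+m$ is what allows us to cut off $\zeta$ near its zero set.

\begin{lemma}\label{lem:grad}
For each $\zeta\in\cZ$ there is $g\in L^p(\R^n)$ such that
$|\Delta\zeta|\le g\zeta^m$ and $|\nabla\zeta|^2\le g\zeta^{1+m}$ a.e.
\end{lemma}

\begin{proof}
Let $\zeta\not\equiv0$. Fix $1<\sigma<n/(n-1)$ and define $p_1\in(1,p)$ by
$1/p_1+m/\sigma=1$. Then $g_0:=(M|G_\zeta|^{p_1})^{1/p_1}$ is positive and
belongs to $L^p$, where $M$ is the Hardy--Littlewood maximal operator. Let $x$ be
a Lebesgue point of $\zeta$ and $\nabla\zeta$ with $\zeta(x)>0$ and
$g_0(x)<\infty$. For balls centered at $x$, set
\[
 Z(r):=\sup_{s\le r}\Big(\fint_{B_s}\zeta^\sigma\Big)^{1/\sigma}<\infty,\qquad
 Y(r):=\sup_{s\le r}\fint_{B_s}|\Delta\zeta|.
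\]
H\"older's inequality gives $Y(r)\le g_0(x)Z(r)^m$.

In $B_s$ we write $\zeta=h+z$, where $z$ is the Green potential of
$-\Delta\zeta$. Then $h$ is harmonic and nonnegative. The Green function of $B_s$
and its gradient are bounded by $Cs|y-y'|^{1-n}$ and $C|y-y'|^{1-n}$,
respectively, and the Poisson kernel is bounded by $C|y-y'|^{1-n}$. Therefore
\[
\begin{aligned}
 |z(x)|+s|\nabla z(x)|+\Big(\fint_{B_s}|z|^\sigma\Big)^{1/\sigma}&\le Cs^2Y(s),\\
 s|\nabla h(x)|+\Big(\fint_{B_s}h^\sigma\Big)^{1/\sigma}&\le Ch(x)
 \le C\big(\zeta(x)+s^2Y(s)\big).
\end{aligned}
\]
It follows that
\[
 Z(r)+r|\nabla\zeta(x)|\le C\big(\zeta(x)+r^2g_0(x)Z(r)^m\big)
 \le Z(r)+C\big(\zeta(x)+(r^2g_0(x))^p\big).
\]
The choice $r^2g_0(x)=\zeta(x)^{1/p}$ yields
$|\nabla\zeta(x)|^2\le Cg_0(x)\zeta(x)^{1+m}$. Since $\nabla\zeta=0$ a.e.\ on
$\{\zeta=0\}$, we can take $g=Cg_0$.
\end{proof}

In particular, if $\eta\in X$ or $\eta$ is smooth, then
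\begin{equation}\label{eq:mult}
 |\Delta(\zeta\eta)|\le C\zeta^m\big(g|\eta|+g^{1/2}|\nabla\eta|+|\Delta\eta|\big),
\end{equation}
where $C$ depends on $\|\zeta\|_\infty$.

\begin{lemma}\label{lem:approx}
Let $\zeta\in\cZ$, and let $\phi$ be a quasi-continuous function with $\phi>0$
q.e.\ on $\{\zeta>0\}$. Then there are compactly supported $\zeta_j\in\cZ$ and
numbers $\eps_j>0$ such that $\zeta_j\le\zeta$, $\zeta_j=0$ on $\{\phi<\eps_j\}$,
$\zeta_j\to\zeta$ q.e., and $L_u(\zeta_j,\tau)\to L_u(\zeta,\tau)$ for every
measurable $u\ge0$ and every $\tau>0$.
\end{lemma}

\begin{proof}
Choose an open set $O_j$ with $\capa(O_j)<2^{-j}$ on whose complement $\zeta$ and
$\phi$ are continuous, and $\phi>0$ wherever $\zeta>0$. Let $\eta_j$ be given by
(C2) for $O_j$. Take a smooth function $0\le H\le1$ with $H=0$ on $(-\infty,1]$
and $H=1$ on $[2,\infty)$, and set
\[
 \chi_j:=H(j\zeta)\,\big(1-H(|x|/j)\big)\,(1-\eta_j),\qquad
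 \zeta_j:=\zeta\chi_j^{2p}.
\]
Then $\zeta_j$ vanishes outside the compact set
$\{|x|\le2j,\ \zeta\ge1/j\}\setminus O_j$, on which $\phi\ge\eps_j$ for some
$\eps_j>0$. Along a subsequence, $\chi_j\to1$ q.e.\ on $\{\zeta>0\}$.

Put $R[\chi]:=\zeta^{-m}(|\nabla\zeta||\nabla\chi|+\zeta|\nabla\chi|^2
+\zeta|\Delta\chi|)$ on $\{\zeta>0\}$ and $R[\chi]:=0$ elsewhere. Since
$2p-2=2pm$, we have
\[
 |\Delta\zeta_j-\chi_j^2G_\zeta\zeta_j^m|\le C\zeta_j^mR[\chi_j].
\]
Up to a constant, $R[\chi_j]$ is at most the sum of the values of $R$ at the
three factors of $\chi_j$. Hence Lemma~\ref{lem:grad} shows that
\[
\begin{aligned}
 C^{-1}R[\chi_j]\le{}& g\,1_{\{0<\zeta\le2/j\}}
 +j^{-1}\big(g^{1/2}\zeta^{1/(2p)}+\zeta^{1/p}\big)\\
 &+g^{1/2}|\nabla\eta_j|+|\nabla\eta_j|^2+|\Delta\eta_j| .
\end{aligned}
\]
By (C3), this tends to $0$ in $L^p$. Thus $\zeta_j\in\cZ$ and
$G_{\zeta_j}\to G_\zeta$ in $L^p$. If $I_u(\zeta,\tau)<\infty$, then
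$(u\zeta_j)^m\to(u\zeta)^m$ in $L^q(\R^n\times(0,\tau))$, and the last assertion
follows. Otherwise it follows from Fatou's lemma and \eqref{eq:LI}.
\end{proof}

\subsection{The arrival time}\label{sec:arrival}
Let $\mu$ be diffuse. For each rational $r>0$, take a sequence $\zeta_i$ which is
$W^{2,p}$-dense in $\{\zeta\in\cZ;\ \int_{\{t<r\}}\zeta\,d\mu<\infty\}$. Set
$\zeta^r:=\sum c_i\zeta_i$ and $O_r:=\{\zeta^r>0\}$, where $c_i>0$. We have
$|\Delta\zeta^r|\le(\sum c_i|G_{\zeta_i}|^p)^{1/p}(\zeta^r)^m$. So, if the $c_i$
are small enough, $\zeta^r\in\cZ$ and $\int_{\{t<r\}}\zeta^r\,d\mu<\infty$. Define
\[
 t_\mu(x):=\sup\{r;\ x\in O_r\},\qquad
 R_\mu:=\{0\le t<t_\mu(x)\}=\bigcup_rO_r\times[0,r),
\]
with $\sup\emptyset=0$. By (C1), any $\zeta\in\cZ$ with
$\int_{\{t<r\}}\zeta\,d\mu<\infty$ vanishes q.e.\ outside $O_r$. This gives
\eqref{eq:arrival} and
\begin{equation}\label{eq:Or}
 \zeta^r>0\quad\mbox{q.e.\ on }\{t_\mu>r\}.
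\end{equation}
Any function with the property \eqref{eq:arrival} is at least $r$ q.e.\ on $O_r$,
so $t_\mu$ is the smallest one. Note that $\mu$ is $\sigma$-finite on $R_\mu$.

We call $(\zeta,\tau)$ \emph{regular} if $t_\mu\ge\tau$ q.e.\ on $\{\zeta>0\}$.
By Condition~\ref{con:diffuse} and \eqref{eq:arrival},
\begin{equation}\label{eq:dich}
 \int_{\overline Q}\zeta(\tau-t)_+\,d\mu=
 \begin{cases}
 \int_{R_\mu}\zeta(\tau-t)_+\,d\mu&\mbox{if $(\zeta,\tau)$ is regular},\\
 \infty&\mbox{otherwise}.
 \end{cases}
\end{equation}
In particular, these integrals do not change if we add to $\mu$ a diffuse measure
carried by $\overline Q\setminus R_\mu$.

\section{Comparison principle}
Given $u$, we write $v(x,t):=\int_0^{t_+}u^m(x,s)\,ds$, and we define $\tilde v$
from $\tilde u$ in the same way. This section is devoted to the following
proposition.

\begin{proposition}\label{pro:comp}
Let $\tilde u\in\cS$, let $u:Q\to[0,\infty]$ be measurable, and let $T>0$. Assume
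that, whenever $\zeta\in\cZ$, $\tau\le T$ and $I_{\tilde u}(\zeta,\tau)<\infty$,
we have $I_u(\zeta,\tau)<\infty$ and $L_{\tilde u}(\zeta,\cdot)-L_u(\zeta,\cdot)$
is nondecreasing on $(0,\tau]$. Then $v(\cdot,T)\le\tilde v(\cdot,T)$ a.e.
\end{proposition}

\subsection{Bounded super-solutions}
Set
\[
 \Lambda_u(\Phi):=-\iint_Q(u\Phi_t+u^m\Delta\Phi)\,dx\,dt .
\]
If $u\in\cS$, then
\begin{equation}\label{eq:pos}
 \Lambda_{u_k}(\Phi)\ge0\qquad\mbox{whenever }\Phi\ge0\mbox{ and }
 \Phi,\Phi_t,\Delta\Phi\in L^1(Q).
\end{equation}
Indeed, mollifying and cutting off at infinity, we may assume that
$\Phi\in C_c^\infty(\overline Q)$. We then multiply $\Phi$ by a nondecreasing
function of $t$ vanishing near $0$. The extra term has the favorable sign.

A time $s>0$ is called \emph{good} if it is a Lebesgue point of
$t\mapsto u_k(\cdot,t)\in L^1_{\rm loc}(\R^n)$ for every $k\in\mathbb N$. Almost
every time is good. The next lemma is a version of an inequality from \cite{HP}.

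\begin{lemma}\label{lem:back}
Let $u\in\cS$ and $\zeta\in\cZ$. If $s$ is good and
$\int u(\cdot,s)\zeta\,dx<\infty$, then $I_u(\zeta,s)<\infty$. In particular,
$I_u(\zeta,\tau)<\infty$ if $u\zeta$ is integrable on $\R^n\times(t_0,\tau)$ for
some $t_0<\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:pos}, the bounded function $y(t):=\int u_k\zeta\,dx$ satisfies
$y'\ge-\|G_\zeta\|_p\,y^m$ in the sense of distributions. Its essential supremum
$Y$ over $(0,s)$ therefore satisfies $Y\le y(s)+s\|G_\zeta\|_pY^m$, and so
$Y\le2y(s)+Cs^p\|G_\zeta\|_p^p$. Now let $k\to\infty$.
\end{proof}

\subsection{The dual problem}
For $w,\psi,f\in[0,\infty)$, define
\[
\begin{aligned}
 J(\psi,f)&:=\sup_{z\ge0}(zf-z^q\psi)=(q-1)q^{-p}f^p\psi^{1-p},\\
 D(w,\psi,f)&:=J(\psi,f)-wf+w^q\psi\ge0,
\end{aligned}
\]
where $J(0,0)=0$. Both functions are convex and lower semicontinuous in
$(\psi,f)$.

Let $T,\delta,\eps>0$. Let $\kappa$ be the function with integral $1$ which is a
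multiple of $\exp(-1/(s(\eps-s)))$ on $(0,\eps)$ and vanishes elsewhere. Note that
$\kappa+|\kappa'|\le C\kappa^m$. For a function $F$ on $Q$, we write
\[
 F^\eps(x,t):=\int\kappa(s)F(x,t+s)\,ds,\qquad F_h(x,t):=F(x,t+h).
\]
Given a bounded, compactly supported function $\omega\ge0$ on $\R^n$, we set
$P(x,t):=\omega(x)1_{\{t<T\}}$.

\begin{lemma}\label{lem:dual}
Let $u\in\cS$ and $\int\omega\,v(\cdot,T)\,dx<\infty$. Then there are
$g\in L^p(\R^n)$, a constant $C$ and a nonnegative
$\psi\in C([0,\infty);L^p_{\rm loc}(\R^n))$, vanishing for $t\ge T$, with the
following properties.
\begin{itemize}
\item[{\rm(a)}] For all $\tau>0$, we have
$\|\psi(\tau)\|_1+\|\psi(\tau)\|_\infty+I_u(\psi(\tau),\tau)\le C$ and
\[
 |\Delta\psi(\tau)+\kappa(T-\tau)\omega|\le g\,\psi(\tau)^m .
\]
\item[{\rm(b)}] $f:=P^\eps+\Delta\int_t^\infty\psi\,ds$ satisfies
$0\le f\le g\psi^m$.
\item[{\rm(c)}] For $0\le h\le\eps$,
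\[
 \iint_{\{u<\infty\}}D(u^m,\psi_h,f_h)\le
 e:=\int\omega\,\big(v(\cdot,T)-v(\cdot,T-2\eps)\big)\,dx+\delta T\|\omega\|_1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\delta$ and $\eps$, but not on $k$ or
$\tau$. Set $w_k:=u_k^m$, $a_k:=q(w_k+\delta)^{q-1}$ and
$\underline a:=q\delta^{q-1}$.

\emph{Step 1.} There is $\psi_k\ge0$, vanishing for $t>T$, such that
$\Psi_k:=\int_t^\infty\psi_k\,ds$ and $f_k:=a_k\psi_k$ satisfy
\begin{equation}\label{eq:dual}
 f_k=P+\Delta\Psi_k,\qquad \iint f_k\le T\|\omega\|_1,\qquad
 \Psi_k\le T\|\omega\|_\infty/\underline a .
\end{equation}
To see this, first replace $a_k$ and $\omega$ by mollifications. Solve
$\partial_tf_k+\Delta(f_k/a_k)=0$ for $t<T$ with $f_k(T)=\omega$. The solution is
nonnegative and has constant mass. Integration in time gives
$-a_k\partial_t\Psi_k-\Delta\Psi_k=\omega$, so the bound on $\Psi_k$ follows from
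the maximum principle. Multiplying this equation by $\psi_k$, we get
$\iint a_k\psi_k^2\le\iint P\psi_k$. We can therefore remove the mollification by
weak convergence in $L^2$.

\emph{Step 2.} A direct computation gives
\[
 D(w_k,\psi_k,f_k)=\psi_k\big[w_k^q-(w_k+\delta)^q+\delta a_k\big]\le\delta f_k .
\]
By \eqref{eq:dual}, integration of this inequality yields
\begin{equation}\label{eq:energy}
 \iint J(\psi_k,f_k)+\Lambda_{u_k}(\Psi_k)\le\iint w_kP+\delta T\|\omega\|_1\le C .
\end{equation}
Both terms on the left are nonnegative. Neither increases if we replace
$\Psi_k,\psi_k,f_k$ by $\Psi^\eps_{k,h},\psi^\eps_{k,h},f^\eps_{k,h}$. For the
first term this is Jensen's inequality. For the second it follows from
\eqref{eq:pos}, because $\Psi^\eps_{k,h}\le\Psi_k$. Since
$f^\eps_{k,h}=P^\eps_h+\Delta\Psi^\eps_{k,h}$, we conclude that
\begin{equation}\label{eq:defect}
 \iint D(w_k,\psi^\eps_{k,h},f^\eps_{k,h})
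 \le\iint w_k(P-P^\eps_h)+\delta T\|\omega\|_1\le e .
\end{equation}

\emph{Step 3.} We have $\psi_k^\eps(\tau)=\int\kappa'(s)\Psi_k(\tau+s)\,ds$. So
$\psi_k^\eps$, $\partial_t\psi_k^\eps$ and $\|\psi_k^\eps(\tau)\|_1$ are bounded
by \eqref{eq:dual}, and
\[
 \Delta\psi_k^\eps(\tau)+\kappa(T-\tau)\omega=\int\kappa'(s)f_k(\tau+s)\,ds .
\]
By \eqref{eq:energy}, $g_k:=(\int_0^TJ(\psi_k,f_k)\,dt)^{1/p}$ is bounded in
$L^p(\R^n)$. Since $f_k=CJ(\psi_k,f_k)^{1/p}\psi_k^m$ and
$\kappa+|\kappa'|\le C\kappa^m$, H\"older's inequality gives
\begin{equation}\label{eq:ptw}
 f_k^\eps(\tau)+|\Delta\psi_k^\eps(\tau)+\kappa(T-\tau)\omega|
 \le Cg_k\,\psi_k^\eps(\tau)^m .
\end{equation}
Moreover, $\psi_k^\eps(\tau)\le\|\kappa\|_\infty\Psi_k(t)$ for $t\le\tau$. Hence
$\Phi:=(\tau-t)_+\psi_k^\eps(\tau)$ satisfies $\Phi\le C\Psi_k$, and so
$\Lambda_{u_k}(\Phi)\le C$. Together with \eqref{eq:ptw}, this means that
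$I:=I_{u_k}(\psi_k^\eps(\tau),\tau)$ satisfies $I\le C+CI^m$. Thus $I\le C$.

\emph{Step 4.} By Step 3, $\psi_k^\eps(\tau)$ is bounded in $W^{2,p}$. Along a
subsequence, $\psi_k^\eps\to\psi$ in $C([0,\infty);L^p_{\rm loc})$, while
$f_k^\eps\rightharpoonup f$ and $Cg_k\rightharpoonup g$ weakly in $L^p$.
Properties (a) and (b) follow from Step 3 and Fatou's lemma. On a bounded set
where $u$ is bounded, $w_k=u^m$ for large $k$. The integral of $D(u^m,\cdot,\cdot)$
over such a set is weakly lower semicontinuous, by convexity and Fatou's lemma.
Hence \eqref{eq:defect} implies (c).
\end{proof}

\begin{lemma}\label{lem:cover}
Let $u\in\cS$ and $0<\tau<T$. Let $A\subset\R^n$ be a bounded measurable set on
which $v(\cdot,T)$ is bounded. Then there is $\zeta\in\cZ$ such that $\zeta>0$
a.e.\ on $A$ and $I_u(\zeta,\tau)<\infty$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dual} with $\omega=1_A$ and $\eps>T-\tau$. Then
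$\psi(\tau)\in X$, so $\Delta\psi(\tau)=0$ a.e.\ on $\{\psi(\tau)=0\}$. Since
$\kappa(T-\tau)>0$, (a) shows that $\psi(\tau)>0$ a.e.\ on $A$. Take
$\zeta=\psi(\tau)^{2p}$.
\end{proof}

\subsection{Comparison of time integrals}
\begin{proof}[Proof of Proposition \ref{pro:comp}]
We claim that, if $\zeta_0\in\cZ$ and $I_{\tilde u}(\zeta_0,T)<\infty$, then
$v(\cdot,T)\le\tilde v(\cdot,T)$ a.e.\ on $\{\zeta_0>0\}$. By
Lemma~\ref{lem:cover}, the claim with $\tau<T$ in place of $T$ gives
$v(\cdot,\tau)\le\tilde v(\cdot,\tau)$ a.e.\ on $\{\tilde v(\cdot,T)<\infty\}$.
The proposition follows on letting $\tau\uparrow T$.

To prove the claim, let $0\le\omega\le\zeta_0$ have compact support. Then
$\omega\,v(\cdot,T)$ and $\omega\,\tilde v(\cdot,T)$ are integrable by H\"older's
inequality. Let $\psi$, $f$ and $e$ be given by Lemma~\ref{lem:dual} for
$\tilde u$. Since $\omega\le\zeta_0^{1/p}\zeta_0^m$, property (a) shows that
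$\zeta:=\psi(\tau)+\theta\zeta_0\in\cZ$ for $\theta>0$ and $0<\tau<T$. For fixed
$\theta$, both $\|G_\zeta\|_p$ and $I_{\tilde u}(\zeta,\tau)$ are bounded uniformly
in $\tau$. By assumption $L_u(\zeta,\tau)\le L_{\tilde u}(\zeta,\tau)$, so
$I_u(\zeta,\tau)$ is also bounded, by \eqref{eq:LI}. Taking $\theta=1$, we obtain
\begin{equation}\label{eq:abs}
 \int_0^\tau\!\!\int\big[(u+\tilde u)\psi(\tau)
 +(u^m+\tilde u^m)|\Delta\psi(\tau)|\big]\,dx\,dt\le C .
\end{equation}

Now differentiate $L_{\tilde u}(\zeta,\cdot)-L_u(\zeta,\cdot)$ and let
$\theta\to0$. For every $\tau$ and a.e.\ $t<\tau$, we get
\[
 \int\big[u(t)\psi(\tau)-v(t)\Delta\psi(\tau)\big]dx
 \le\int\big[\tilde u(t)\psi(\tau)-\tilde v(t)\Delta\psi(\tau)\big]dx .
\]
By Fubini's theorem and \eqref{eq:abs}, there is $h\in(0,\eps)$ such that this
holds with $\tau=t+h$ for a.e.\ $t$, and $(u+\tilde u)\psi_h\in L^1(Q)$. By
\eqref{eq:abs} again, $\iint v\Delta\psi_h=\iint u^m(f_h-P_h^\eps)$, and likewise
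for $\tilde u$. We integrate in $t$ and add $\iint J(\psi_h,f_h)$, which is finite
by (b). Since $\psi_h=f_h=0$ a.e.\ where $u$ or $\tilde u$ is infinite, the result
is
\[
 \iint_{\{u<\infty\}}D(u^m,\psi_h,f_h)+\iint u^mP_h^\eps
 \le\iint_{\{\tilde u<\infty\}}D(\tilde u^m,\psi_h,f_h)+\iint\tilde u^mP_h^\eps .
\]
By $D\ge0$ and (c), it follows that
$\int\omega\,v(\cdot,T-2\eps)\le e+\int\omega\,\tilde v(\cdot,T)$. As
$\delta,\eps\to0$ we have $e\to0$, and the claim is proved.
\end{proof}

\section{Proof of the main theorem}
\subsection{The source of a given function}
\begin{lemma}\label{lem:source}
Every $u\in\cS$ has a source.
\end{lemma}

\begin{proof}
Let $\zeta^r$, $O_r$ and $R=\bigcup_rO_r\times[0,r)$ be associated with
$u\,dx\,dt$ as in Section~\ref{sec:arrival}. For nonnegative
$\varphi\in C_c^\infty(\R^n\times(-\infty,r))$, we have
$\Lambda_u(\zeta^r\varphi)=\lim_k\Lambda_{u_k}(\zeta^r\varphi)\ge0$ by
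\eqref{eq:mult}, \eqref{eq:pos} and dominated convergence. So there is a Radon
measure $\nu_r$ on $\R^n\times[0,r)$ with
\begin{equation}\label{eq:nur}
 \int\eta(x)\theta(t)\,d\nu_r=\Lambda_u(\zeta^r\eta\theta)
\end{equation}
for $\eta\in C_c^\infty(\R^n)$ and $\theta\in C_c^\infty((-\infty,r))$.

By \eqref{eq:mult} and (C3), the right-hand side of \eqref{eq:nur} is continuous
along uniformly bounded sequences $\eta_j$ that converge in $W^{2,p}$. If $N$ is
compact and $\capa(N)=0$, then (C2) provides such a sequence in $C_c^\infty$ with
$\eta_j\ge1_N$ and $\eta_j\to0$. Hence $\nu_r$ is diffuse. By mollification and
(C1), \eqref{eq:nur} then holds for all compactly supported $\eta\in X$.

Taking for $\eta$ the product of $\zeta^s$ and a smooth function, we see that
$\zeta^s\nu_r=\zeta^r\nu_s$ on $\{t<\min\{r,s\}\}$. So there is a diffuse measure
$\nu$ on $R$ that equals $\nu_r/\zeta^r$ on each $O_r\times[0,r)$. We show that
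$\mu:=\nu+\infty_{\overline Q\setminus R}$ is a source of $u$.

If $(\zeta,\tau)$ is not regular for $u\,dx\,dt$, both sides of
\eqref{eq:source} are infinite. Let it be regular, and let $r<\tau$ be rational.
By \eqref{eq:Or}, we can apply Lemma~\ref{lem:approx} with $\phi=\zeta^r$. Since
$\zeta_j=0$ on $\{\zeta^r<\eps_j\}$, the function $\eta:=\zeta_j/\zeta^r$, extended
by zero, belongs to $X$ by (C3). We use it in \eqref{eq:nur}, and let $\theta$
increase to $(r-t)_+$ on $[0,\infty)$ with $\theta'$ converging boundedly a.e.
This gives
\[
 L_u(\zeta_j,r)=\int_R\zeta_j\,(r-t)_+\,d\nu .
\]
We can pass to the limit $j\to\infty$ on the right because $\zeta_j\le\zeta$ and
$\zeta_j\to\zeta$ q.e. Letting $r\uparrow\tau$ and using \eqref{eq:LI}, we obtain
\eqref{eq:source}.
\end{proof}

\begin{lemma}\label{lem:ident}
Let $\mu$ be a source of $u\in\cS$. Then $t_\mu=t_u$ q.e., the restriction of
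$\mu$ to $\{t<t_u(x)\}$ is determined by $u$, and $\mu=u_t-\Delta u^m$ in each
open set where $u$ is locally integrable.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:source} and \eqref{eq:arrival}. Let
$I_u(\zeta,\tau)<\infty$, $\eta\in C_c^\infty(\R^n)$ and
$\theta\in C_c^\infty((-\infty,\tau))$. By \eqref{eq:mult},
$\zeta(C+\eta)\in\cZ$ for large $C$. Moreover,
$\theta(t)=\int_0^\tau\theta''(s)(s-t)_+\,ds$ for $t\ge0$. Hence
\eqref{eq:source} implies
\[
 \int\zeta\eta\theta\,d\mu=\Lambda_u(\zeta\eta\theta).
\]
With $\zeta=\zeta^r$, this gives the second assertion. If $u$ is integrable on
$B\times(t_0,\tau)$ for a ball $B$, then by Lemma~\ref{lem:back} we may take
$\zeta=\beta^{2p}$ for any $0\le\beta\in C_c^\infty(B)$. This gives the third.
\end{proof}

\subsection{Solutions with a given source}
We recall the $L^1$ theory; see \cite{BC1,BC2}. For $0\le u_0\in L^1\cap L^\infty$
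and $0\le f\in C_c^\infty(Q)$, the problem $u_t-\Delta u^m=f$, $u(0)=u_0$ has a
nonnegative mild solution $u\in C([0,\infty);L^1)$. It is a bounded weak
solution, with $\nabla u^m\in L^2_{\rm loc}(Q)$. Any two such solutions satisfy
\begin{equation}\label{eq:contr}
 \|(u-\hat u)_+(t)\|_1\le\|(u-\hat u)_+(s)\|_1+\int_s^t\|(f-\hat f)_+\|_1,
 \qquad s<t .
\end{equation}
For $f=0$ we write $u(t)=S(t)u_0$. By scaling,
\begin{equation}\label{eq:scale}
 S(h+\sigma)u_0=\lambda^{-1}S(h)(\lambda u_0),\qquad\lambda:=(1+\sigma/h)^{-p}.
\end{equation}
The truncations $u_k$ are weak super-solutions, and the Caccioppoli inequality
bounds $\nabla u_k^m$ in $L^2_{\rm loc}(Q)$ in terms of $k$ only
\cite[Section 2]{MS}. Hence these solutions and their iterated a.e.\ limits belong
to $\cS$ and satisfy
\begin{equation}\label{eq:cacc}
 \nabla u_k^m\in L^2_{\rm loc}(Q)\qquad\mbox{for all }k>0 .
\end{equation}

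A compactly supported measure $\mu$ on $\overline Q$ is called \emph{moderate} if
its projection $\bar\mu$ to $\R^n$ belongs to $\mathcal M$. We fix a sequence of
product mollifiers $\varrho_j(x)\vartheta_j(t)$, with $\vartheta_j$ supported in
$(0,1/j)$.

\begin{lemma}\label{lem:moderate}
Let $\mu$ be moderate, and let $u^{(j)}$ be the mild solution with $u_0=0$ and
$f=f_j:=\mu*(\varrho_j\vartheta_j)$. Then $\{u^{(j)}\}$ is precompact in
$L^1_{\rm loc}(\overline Q)$, and every limit has source $\mu$.
\end{lemma}

\begin{proof}
We drop the index $j$. By \eqref{eq:contr}, $\|u(t)\|_1\le\mu(\overline Q)$. By
\eqref{eq:contr} and \eqref{eq:scale},
$\|S(h+\sigma)u_0-S(h)u_0\|_1\le2p(\sigma/h)\|u_0\|_1$. Taking $u_0=u(t-h)$, we
find
\[
 \|u(t+\sigma)-u(t)\|_1\le2\int_{t-h}^{t+\sigma}\|f\|_1+C\sigma/h .
\]
We choose $h=\sqrt\sigma$, where $\sigma<1$, and use $|a^m-b^m|^q\le|a-b|$ to get
\begin{equation}\label{eq:time}
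 \int_0^T\|u^m(t+\sigma)-u^m(t)\|_q^q\,dt\le C_T\sqrt\sigma .
\end{equation}

Next, $t\mapsto v(t)\in L^q$ is Lipschitz continuous, uniformly in $j$, and
\[
 -\Delta v(t)=\int_0^tf\,ds-u(t)\le\bar\mu*\varrho_j .
\]
As $\Delta v(t)$ is bounded in $L^1$, the functions $v(t)$ are precompact in
$L^1_{\rm loc}$. Moreover,
\[
 0\le v(t)\le(1-\Delta)^{-1}(\bar\mu*\varrho_j)+(1-\Delta)^{-1}v(t).
\]
The first term on the right converges in $L^q$, and the second is bounded in
$W^{2,q}$. By the theorems of Vitali and Ascoli, the functions $v$ are precompact
in $C([0,T];L^q_{\rm loc})$ for every $T$.

By \eqref{eq:time}, $\sigma^{-1}(v(\cdot+\sigma)-v)\to u^m$ in
$L^q(\R^n\times(0,T))$ as $\sigma\to0$, uniformly in $j$. So the functions $u^m$
are precompact in $L^q_{\rm loc}(\overline Q)$, which is the first assertion. Any
limit lies in $L^\infty(0,\infty;L^1)$ and satisfies the identity
\eqref{eq:source} for $\zeta\in C_c^\infty(\R^n)$. The case $\zeta\in\cZ$ follows
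by uniformly bounded approximation in $W^{2,p}$.
\end{proof}

\begin{lemma}\label{lem:exist}
Every diffuse measure $\mu$ is a source of some $u\in\cS$ which satisfies
\eqref{eq:cacc} and is a nondecreasing limit of elements of $\cS$ with moderate
sources. If $\mu\le\mu'$, the corresponding functions can be chosen so that
$u\le u'$.
\end{lemma}

\begin{proof}
We first replace $\mu$ by a countable sum of moderate measures, without changing
the right-hand side of \eqref{eq:source}. The restriction $\mu|_{R_\mu}$ is a
countable sum of finite, compactly supported diffuse measures $\lambda$. By (C4),
$\bar\lambda=\sum h_i\bar\lambda$ with $h_i\bar\lambda\in\mathcal M$. So
$\lambda=\sum h_i(x)\lambda$ is a sum of moderate measures.

For rational $r>0$, let $\{\gamma_{r,i}\}_i$ be $W^{-2,q}$-dense in the set of
$\gamma\in\mathcal M$ carried by $\{t_\mu\le r\}$. Let $\mu_\infty$ be the sum of
all the measures $\gamma_{r,i}\otimes\delta_r$, each repeated infinitely often. If
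$(\zeta,\tau)$ is regular, then $\int\zeta(\tau-t)_+\,d\mu_\infty=0$. If not, then
$\{\zeta>0,\ t_\mu\le r\}$ has positive capacity for some $r<\tau$. In that case
$\int\zeta\,d\gamma_{r,i}>0$ for some $i$ by (C4), and the integral is infinite. By
\eqref{eq:dich}, we may replace $\mu$ by $\mu|_{R_\mu}+\mu_\infty$.

Let $\mu_i$ be the partial sums of the resulting series. We apply
Lemma~\ref{lem:moderate} to all $\mu_i$ along one diagonal subsequence. By
\eqref{eq:contr}, the limits are nondecreasing in $i$. By \eqref{eq:mono}, their
supremum has source $\mu$.

If $\mu\le\mu'$, then $\mu'=\mu+\lambda$ with the diffuse measure
\[
 \lambda(A):=\sup\{\mu'(A')-\mu(A');\ A'\subset A,\ \mu(A')<\infty\}.
\]
We then carry out the construction simultaneously for $\mu_i$ and
$\mu_i+\lambda_i$.
\end{proof}

\subsection{Uniqueness}
By Proposition~\ref{pro:comp}, two elements of $\cS$ with a common source have the
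same time integral $v$. In particular, they coincide if one of them is bounded. In
general, we still have to recover $u$ where $v$ is infinite.

\begin{lemma}\label{lem:infty}
Let $u\in\cS$ and let $s$ be a good time. Then $u=\infty$ a.e.\ on
$\{v(\cdot,s)=\infty\}\times(s,\infty)$.
\end{lemma}

\begin{proof}
Set $z_k:=u_k(\cdot,s)1_{\{|x|<k\}}$. The function $u_k(\cdot,s+\cdot)$ on $Q$ is a
bounded element of $\cS$. By Lemmas~\ref{lem:source} and \ref{lem:ident}, and since
$s$ is good, it has a source which dominates $z_k\,dx\otimes\delta_0$.
Lemma~\ref{lem:exist} and uniqueness in the bounded case show that
$u_k(\cdot,s+t)\ge S(t)z_k$. Hence
\[
 u(\cdot,s+t)\ge z(\cdot,t):=\lim_{k\to\infty}S(t)z_k .
\]
By \eqref{eq:mono}, $z\in\cS$ has source $u(\cdot,s)\,dx\otimes\delta_0$. By
\eqref{eq:contr} and \eqref{eq:scale}, $t^{-p}z$ is nonincreasing in $t$.

Let $t_1>0$, and let $A$ be a bounded set on which $z(\cdot,t_1)$ is bounded. Then
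$\int_{t_1}^{t_1+2}z^m\,dt$ is essentially bounded on $A$.
Lemma~\ref{lem:cover}, applied to $z(\cdot,t_1+\cdot)$, gives $\zeta\in\cZ$,
positive a.e.\ on $A$, such that $z\zeta$ is integrable on
$\R^n\times(t_1,t_1+1)$. By Lemma~\ref{lem:back}, $I_z(\zeta,t_1+1)<\infty$. By
\eqref{eq:source}, this implies $\int u(\cdot,s)\zeta\,dx<\infty$.
Lemma~\ref{lem:back} now gives $I_u(\zeta,s)<\infty$, so $v(\cdot,s)<\infty$ a.e.\
on $A$. Thus $z(\cdot,t_1)=\infty$ a.e.\ on $\{v(\cdot,s)=\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $u\in\cS$. Before the time $\sup\{t;\ v(x,t)<\infty\}$ we have $u^m=v_t$ a.e.,
and after it $u=\infty$ a.e.\ by Lemma~\ref{lem:infty}. So $v$ determines $u$, and
Proposition~\ref{pro:comp} gives uniqueness. Now (i) and (iv) follow from
Lemmas~\ref{lem:exist} and \ref{lem:source}. Assertion (ii) follows from
Lemmas~\ref{lem:source} and \ref{lem:ident}, and (iii) from Lemma~\ref{lem:ident}
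and \eqref{eq:dich}.
\end{proof}

The proof also shows that every $u\in\cS$ satisfies \eqref{eq:cacc}, and that the
restriction of $u_\mu$ to $\{t<T\}$ depends only on the restriction of $\mu$ to
this set.

\section{Snaking singularities}
\subsection{Separable solutions}
The function $(t+c)^pw(x)^q$ solves \eqref{eq:fde} if
\begin{equation}\label{eq:ell}
 \Delta w=pw^q .
\end{equation}
Set $\alpha:=2mp=2p-2$. By \cite{Ke,Os}, \eqref{eq:ell} has a maximal nonnegative
solution $w_\Omega$ in every open set $\Omega$, and
$w_\Omega\le C\dist(\cdot,\partial\Omega)^{-\alpha}$. If $\Omega$ is bounded and
smooth, $w_\Omega$ is positive and tends to $\infty$ at $\partial\Omega$. If
$\Omega_j\uparrow\Omega$, then $w_{\Omega_j}\downarrow w_\Omega$ locally uniformly.
For a ball $B$ of radius $r$, scaling shows that $\min w_B$ is a positive multiple
of $r^{-\alpha}$.

Let $u$ be a continuous weak solution in $\Omega\times[t_0,\infty)$. The usual
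comparison principle (see \cite{MS}), applied in a smooth exhaustion of $\Omega$,
gives
\begin{equation}\label{eq:upper}
 u(\cdot,t_0)\le c^pw_\Omega^q\quad\Longrightarrow\quad
 u(\cdot,t)\le(t-t_0+c)^pw_\Omega^q\quad\mbox{for }t\ge t_0 .
\end{equation}

\begin{lemma}\label{lem:bdd}
Let $B$ be a ball, and let $\mu$ be a diffuse measure with
$\mu\le C\,dx\otimes\delta_0$ on $\overline B\times[0,\tau)$. Then $u_\mu$ is a
continuous weak solution of \eqref{eq:fde} in $B\times(0,\tau)$.
\end{lemma}

\begin{proof}
Let $z:=(t+c)^pw_B^q$ for $x\in B$ and $z:=\infty$ otherwise. This is a singular
solution, and $t_z=0$ q.e.\ outside $\overline B$. By Theorem~\ref{th:main}~(ii)
and \eqref{eq:dich}, it has a source which dominates
\[
 c^pw_B^q1_B\,dx\otimes\delta_0+\infty_{(\R^n\setminus\overline B)\times[0,\infty)}.
\]
For large $c$, this measure dominates $\mu|_{\{t<\tau\}}$. So $u_\mu\le z$ for
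$t<\tau$. By Theorem~\ref{th:main}~(ii) and \eqref{eq:cacc}, $u_\mu$ is a locally
bounded weak solution in $B\times(0,\tau)$. Such solutions are continuous
\cite{DGV}.
\end{proof}

The next lemma is a parabolic version of a result in \cite{MV}.

\begin{lemma}\label{lem:lower}
Let $K\subset\R^n$ be closed and let $\mu\ge\infty_{K\times\{t_0\}}$ be diffuse. If
$w\ge0$ is continuous and $\Delta w\ge pw^q$ in $\mathcal D'(\R^n\setminus K)$,
then $u_\mu\ge(t-t_0)_+^pw^q$ a.e.\ in $(\R^n\setminus K)\times(0,\infty)$.
\end{lemma}

\begin{proof}
By monotonicity and a translation in time, we may assume that $t_0=0$ and
$\mu=\infty_{K\times\{0\}}$. For $\sigma>0$, the function
$z(x,t):=\sigma^{-p}u_\mu(x,\sigma t)$ belongs to $\cS$, and
$L_z(\zeta,\tau)=\sigma^{-p-1}L_{u_\mu}(\zeta,\sigma\tau)$. Since $L_{u_\mu}$ is
independent of $\tau$ and takes only the values $0$ and $\infty$, $z$ has source
$\mu$. By uniqueness, $u_\mu=t^pV(x)$ for some function $V$.

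Set $u:=t^pw^q$, with $w:=0$ on $K$. Whenever $I_u(\zeta,\tau)<\infty$, we have
\[
 L_u(\zeta,\tau)=\frac{\tau^{p+1}}{p(p+1)}\int(pw^q\zeta-w\Delta\zeta)\,dx .
\]
Suppose that $I_{u_\mu}(\zeta,\tau)<\infty$. Then $\zeta=0$ q.e.\ on $K$ and
$L_{u_\mu}(\zeta,\cdot)=0$. We apply Lemma~\ref{lem:approx} with
$\phi=\min\{1,\dist(\cdot,K)\}$. The functions $\zeta_j$ have compact support in
$\R^n\setminus K$, so $L_u(\zeta_j,\tau)\le0$. Hence $L_u(\zeta,\tau)\le0$, and
$L_u(\zeta,\cdot)$ is finite and nonincreasing. Proposition~\ref{pro:comp} gives
$w\le V^m$.
\end{proof}

\subsection{Uniqueness and asymptotic behavior}
\begin{lemma}\label{lem:gap}
Let $u$ be a singular solution. Then, for q.e.\ $x$,
\[
 \liminf_{y\to x}|y-x|^{2p}u(y,t)=0\qquad\mbox{for a.e.\ }t\in(0,t_u(x)).
\]
\end{lemma}

\begin{proof}
Let $r$, $\zeta^r$ and $O_r$ be as in Section~\ref{sec:arrival}. The function
$h:=\zeta^r\int_0^ru\,dt$ is integrable. Therefore
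$s^{2p-n}\int_{B_s(x)}h\to0$ as $s\to0$ for q.e.\ $x$. This is clear if $2p\ge n$.
If $2p<n$, the exceptional set has zero $(n-2p)$-dimensional Hausdorff measure
\cite[Section 2.4]{EG}, and hence zero capacity \cite[Section 5.1]{AH}.

Let $x\in O_r$ be such a point, at which moreover the averages of $\zeta^r$ tend to
$\zeta^r(x)>0$. If the lower limit were positive on a subset of $(0,r)$ of positive
measure, Fatou's lemma would give $\int_0^ru(y,t)\,dt\ge c|y-x|^{-2p}$ near $x$,
with $c>0$. This contradicts the choice of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:snake}]
If $t<t_*(x)$, then $t_*>\tau$ on a closed ball around $x$ for some $\tau>t$. By
Lemma~\ref{lem:bdd}, $U$ is a continuous weak solution in $Q\setminus E$.

(i) By Lemma~\ref{lem:gap}, \eqref{eq:strong} implies $t_u\le t_*$ q.e. If
$m>m_c$, the elements of $\cZ$ are continuous, so $u$ is integrable near each point
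with $t<t_u(x)$. Hence the alternative hypothesis also implies $t_u\le t_*$. Let
$\mu$ be a source of $u$. By Theorem~\ref{th:main}~(ii),
$\mu=u_0\,dx\otimes\delta_0$ outside $E$. By \eqref{eq:dich}, $\mu+\infty_E$ is
also a source of $u$. This is the source of $U$, and so $u=U$.

(ii) Write $\rho:=\dist(\cdot,\Gamma)$ and $t_0:=t_*(x_0)$. Define $A>0$ by
$pA^{q-1}=\alpha(2p-d)$, that is, $A^{q-1}=2m(2p-d)$. Near $x_0$ we have
$\Delta\rho=(d-1)/\rho+O(1)$, and hence
\[
 \Delta\rho^{-\alpha}=\big(\alpha(2p-d)+O(\rho)\big)\rho^{-\alpha q}.
\]
Let $\eps>0$ be small, and let $B$ be a sufficiently small ball centered at $x_0$.
Then $(A-\eps)\rho^{-\alpha}$ is a sub-solution of \eqref{eq:ell} in
$\Omega:=B\setminus\Gamma$. Since $(a-b)^q\le a^q-b^q$ for $a\ge b\ge0$, the
function $w:=((A-\eps)\rho^{-\alpha}-w_B)_+$, extended by zero, is a continuous
sub-solution outside $\Gamma\cap\overline B$. On this set $t_*\le t_0+\eps$, so
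Lemma~\ref{lem:lower} applies. Also, $U$ is continuous at $(x_0,t_0-\eps)$, so
$U(\cdot,t_0-\eps)\le\eps^pw_B^q\le\eps^pw_\Omega^q$ in $\Omega$. With
\eqref{eq:upper}, we obtain
\[
 (t-t_0-\eps)_+\,w^{q-1}\le U^{1-m}\le(t-t_0+2\eps)\,w_\Omega^{q-1}
 \qquad\mbox{in }\Omega\times(t_0,\infty).
\]

It remains to show that $\ell:=\limsup_{x\to x_0}\rho^\alpha w_\Omega$, which is
finite, is at most $A$. Let $x_j\to x_0$ realize $\ell$, and set
$\rho_j:=\rho(x_j)$. The functions $\rho_j^\alpha w_\Omega(x_j+\rho_jy)$ are
uniformly bounded solutions of \eqref{eq:ell} in $\{|y|<1/2\}$. Along a
subsequence they converge to a solution $w_\infty$, and
$\rho(x_j+\rho_jy)/\rho_j$ converges to the distance $\rho_\infty$ from an affine
subspace of codimension $d$. We have $w_\infty\le\ell\rho_\infty^{-\alpha}$, with
equality at $y=0$, where $\rho_\infty=1$. Thus
$p\ell^q=\Delta w_\infty(0)\le\ell\alpha(2p-d)$, that is, $\ell\le A$.

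(iii) Let $t_*\le t_0$ on $K$. Then $K=\{t_*\le t_0\}$ is closed, and
Lemma~\ref{lem:lower} gives $U\ge(t-t_0)_+^pw^q_{\R^n\setminus K}$. For each smooth
$\Omega\Subset\R^n\setminus K$, \eqref{eq:upper} gives $U\le(t+c)^pw_\Omega^q$ for
$t\ge1$, with $c$ depending on $\Omega$. We let $t\to\infty$ and then
$\Omega\uparrow\R^n\setminus K$.
\end{proof}

\subsection{Snakes without the cylindrical profile}
\begin{proof}[Proof of Theorem \ref{th:counter}]
A solution $u^\flat$ as in (i) is constructed in Appendix~\ref{sec:app}. By
Theorem~\ref{th:main}~(ii), its source $\mu^\flat$ is locally finite and equals
$u^\flat(\cdot,0)\,dx\otimes\delta_0$ outside $E$.

Let $m_*<m\le m_c$, that is, $n-1<2p\le n$. Then points have zero capacity, while
arc length on a segment belongs to $\mathcal M$ by the trace theorem. Let $O$ be a
union of open balls whose centers are dense in $\R e_1$, and let $\eta$ be given by
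(C2). We take the radii so small that $\int_0^1\eta(se_1)\,ds<1$. Set
\[
 \mu:=\mu^\flat+\infty_{E\cap(O\times\R)},\qquad u:=u_\mu\ge u^\flat .
\]
By Lemma~\ref{lem:bdd}, $u$ is a positive continuous weak solution in
$Q\setminus E$, and hence a classical one. It tends to $\infty$ at $E$ because
$u^\flat$ does. Segments have positive capacity, so $\mu$ is infinite on every
neighborhood of a point of $E$. By Theorem~\ref{th:main}~(ii), $u$ is not integrable
near such a point.

Take $0\le\beta\in C_c^\infty(\R^n)$ with $\beta=1$ on $[0,1]e_1$, and set
$\zeta:=(\beta(1-\eta))^{2p}\in\cZ$. Then $\zeta=0$ on $O$, so
$I_u(\zeta,\tau)<\infty$ for all $\tau$ by \eqref{eq:source}. Also, $\zeta>0$ on a
subset of $\R e_1$ of positive length. Hence $u(x+ce_1,t+1)$ is a singular solution
with singular set $E$ whose arrival time is infinite on a subset of $\R e_1$ of
positive length. Lemma~\ref{lem:gap} completes the proof.
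\end{proof}

\section{Discussion}
Several generalizations of snaking singularities are suggested in
\cite[Section 5]{FKTY}. Rough paths, heads that stop and singular sets of higher
dimension all correspond to particular choices of $t_*$ in Theorem~\ref{th:snake}.
The solutions constructed in \cite{FKTY} satisfy \eqref{eq:strong}, so from any
time on they are of the form $U$.

A head can retreat only along the part of the trail where the arrival time has not
been reached. Indeed, if $u\in\cS$ is integrable on $B\times(t_0,\tau)$, then
$t_u\ge\tau$ q.e.\ in $B$ by Lemma~\ref{lem:back}. For $m>m_c$, the fact that
strongly singular sets cannot shrink is due to \cite{CV}.

Theorem~\ref{th:main} also explains the exponent $m_*$. Suppose that the projection
to $\R^n$ of the singular set of a singular solution $u$ has zero capacity. Then
the source of $u$ reduces to its initial value. So $u$ is determined by
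$u(\cdot,0)$, and by Lemma~\ref{lem:bdd} it never becomes infinite at a point where
it is initially finite. Rectifiable curves have zero capacity when $m\le m_*$.
Hence the assumption $m>m_*$ in \cite{FKTY} is necessary.

We have not determined for which measures $\mu$ the function $u_\mu$ is continuous
with values in $(0,\infty]$. In particular, Theorem~\ref{th:snake} makes no
assertion about the behavior of $U$ at the head itself, where $t=t_*(x)$.

\appendix
\section{An integrable traveling wave}\label{sec:app}
Let $n\ge3$ and $m_*<m<1$. We use the paraboloidal reduction from
\cite[Appendix A]{FKTY}. Set $y:=x-cte_1$ and $z:=|y|+y_1$, so that $E=\{z=0\}$ in
Theorem~\ref{th:counter}. We have
\[
 |\nabla z|^2=\frac{2z}{|y|},\qquad\Delta z=\frac{n-1}{|y|},\qquad
 z_t=-\frac{cz}{|y|}.
\]
So $u^\flat:=w(z)^q$ solves \eqref{eq:fde} outside $E$ if
$2zw''+(n-1)w'+cz(w^q)'=0$. This is equivalent to the system
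\[
 w'=-z^{-(n-1)/2}h,\qquad h'=-\frac{cq}2\,w^{q-1}h .
\]
Since $m>m_*$, there is a number $\beta$ with
\[
 \frac{n-3}2<\beta<\min\Big\{\frac1{q-1},\frac{n-1}{2q}\Big\}.
\]

Take $w(1)=\eps$ and $h(1)=h_0\in(0,\eps]$. As long as $h\le2\eps$ on $[z,1]$, we
have $w\le C\eps z^{-\beta}$. Since $\beta(q-1)<1$, it follows that
$h\le\eps\exp(C\eps^{q-1})<2\eps$ if $\eps$ is small. Hence the solution exists on
$(0,1]$ and satisfies these bounds. As $h\ge h_0$ there and $n\ge3$, we have
$w\to\infty$ as $z\to0$.

For $z>1$, as long as $w\ge\eps/2$, we have $h\le h_0e^{-c'(z-1)}$ with $c'>0$
independent of $h_0$. Then $w\ge\eps-h_0/c'>\eps/2$ if $h_0$ is small. So $w$ is
positive on $(0,\infty)$, and $u^\flat$ is a singular solution with singular set
$E$.

Finally, $z\ge\rho^2/(2|y|)$, where $\rho$ is the distance from $\R e_1$. Thus
$u^\flat\le C(1+\rho^{-2\beta q})$ on bounded sets. This is locally integrable
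because $2\beta q<n-1$.

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential
Theory}, Springer, 1996.

\bibitem{BP} P. Baras and M. Pierre, Singularit\'es \'eliminables pour des
\'equations semi-lin\'eaires, Ann. Inst. Fourier 34 (1984), 185--206.

\bibitem{BC1} Ph. B\'enilan and M. G. Crandall, The continuous dependence on
$\varphi$ of solutions of $u_t-\Delta\varphi(u)=0$, Indiana Univ. Math. J. 30
(1981), 161--177.

\bibitem{BC2} Ph. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous
evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns
Hopkins Univ. Press, 1981, 23--39.

\bibitem{CV} E. Chasseigne and J. L. V\'azquez, Theory of extended solutions for
fast-diffusion equations in optimal classes of data. Radiation from singularities,
Arch. Ration. Mech. Anal. 164 (2002), 133--187.

\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, Non-negative solutions to fast
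diffusions, Rev. Mat. Iberoamericana 4 (1988), 11--29.

\bibitem{DMM} G. Dal Maso and U. Mosco, Wiener's criterion and
$\Gamma$-convergence, Appl. Math. Optim. 15 (1987), 15--63.

\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Harnack's Inequality
for Degenerate and Singular Parabolic Equations}, Springer, 2012.

\bibitem{DyK} E. B. Dynkin and S. E. Kuznetsov, Fine topology and fine trace on the
boundary associated with a class of semilinear differential equations, Comm. Pure
Appl. Math. 51 (1998), 897--936.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

\bibitem{FKTY} M. Fila, J. R. King, J. Takahashi and E. Yanagida, Solutions with
snaking singularities for the fast diffusion equation, Trans. Amer. Math. Soc. 374
(2021), 8775--8792.

\bibitem{FM} M. Fila and P. Mackov\'a, Fast diffusion equation: uniqueness of
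solutions with a moving singularity, arXiv:2304.13433.

\bibitem{FMTY} M. Fila, P. Mackov\'a, J. Takahashi and E. Yanagida, Anisotropic and
isotropic persistent singularities of solutions of the fast diffusion equation,
Differential Integral Equations 35 (2022), 729--748.

\bibitem{FTY} M. Fila, J. Takahashi and E. Yanagida, Solutions with moving
singularities for equations of porous medium type, Nonlinear Anal. 179 (2019),
237--253.

\bibitem{GV} K. T. Gkikas and L. V\'eron, Classification of positive solutions of
heat equation with supercritical absorption, arXiv:1308.1361.

\bibitem{HP} M. A. Herrero and M. Pierre, The Cauchy problem for $u_t=\Delta u^m$
when $0<m<1$, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{Hui} K. M. Hui, Uniqueness and time oscillating behaviour of finite points
blow-up solutions of the fast diffusion equation, Proc. Roy. Soc. Edinburgh Sect. A
150 (2020), 2849--2870.

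\bibitem{Ke} J. B. Keller, On solutions of $\Delta u=f(u)$, Comm. Pure Appl. Math.
10 (1957), 503--510.

\bibitem{LG} J.-F. Le Gall, A probabilistic approach to the trace at the boundary
for solutions of a semilinear parabolic partial differential equation, J. Appl.
Math. Stochastic Anal. 9 (1996), 399--414.

\bibitem{Lu} T. Lukkari, The fast diffusion equation with measure data, NoDEA
Nonlinear Differential Equations Appl. 19 (2012), 329--343.

\bibitem{Ma} M. Marcus, Complete classification of the positive solutions of
$-\Delta u+u^q=0$, J. Anal. Math. 117 (2012), 187--220.

\bibitem{MV} M. Marcus and L. V\'eron, Maximal solutions for $-\Delta u+u^q=0$ in
open and finely open sets, J. Math. Pures Appl. 91 (2009), 256--295.

\bibitem{MSh} V. Maz'ya and T. Shaposhnikova, On pointwise interpolation
inequalities for derivatives, Math. Bohem. 124 (1999), 131--148.

\bibitem{MS} K. Moring and C. Scheven, Supercaloric functions for the porous medium
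equation in the fast diffusion case, arXiv:2306.07155.

\bibitem{Ms} B. Mselati, Classification and probabilistic representation of the
positive solutions of a semilinear elliptic equation, Mem. Amer. Math. Soc. 168
(2004), no. 798.

\bibitem{Os} R. Osserman, On the inequality $\Delta u\ge f(u)$, Pacific J. Math. 7
(1957), 1641--1647.

\bibitem{Pi82} M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$
with initial datum a measure, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{Pi87} M. Pierre, Nonlinear fast diffusion with measures as data, in
\emph{Nonlinear Parabolic Equations: Qualitative Properties of Solutions}, Pitman
Res. Notes Math. Ser. 149, Longman, 1987, 179--188.

\bibitem{TY} J. Takahashi and H. Yamamoto, Infinite-time incompleteness of
noncompact Yamabe flow, Calc. Var. Partial Differential Equations 61 (2022), Paper
No. 212.

\end{thebibliography}

\end{document}
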